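\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[T1]{fontenc}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\autb}{\mathcal{B}}
\newcommand{\auts}{\mathcal{S}}
\newcommand{\cost}{\mathrm{Cst}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\inc}{\mathtt{i}}
\newcommand{\nxt}{\mathtt{n}}
\newcommand{\exptime}{\mathbf{EXPTIME}}
\newcommand{\twoexp}{\mathbf{2EXPTIME}}
\newcommand{\threeexp}{\mathbf{3EXPTIME}}
\newcommand{\pspace}{\mathbf{PSPACE}}

\title{The Price of Optimality in Games with Costs and Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a delay game, one player may postpone her moves and thereby see her opponent's moves in advance. If the winning condition involves costs, such lookahead can lower the cost she is able to guarantee. We determine how much lookahead this takes. For parity automata with costs with $n$ states and $k\ge 2$ odd colors, the worst-case lookahead~$\Lambda$ needed to come within a factor $1+1/r$ of the optimal cost satisfies $\log\log\Lambda=\Theta(\log n+\log\binom{k+r}{k})$, provided $n$ is at least a fixed polynomial in $k$ and $\log r$. Every fixed accuracy is reached with exponential lookahead and in exponential time. The exact optimum requires doubly-exponential lookahead, and determining it is 2EXPTIME-complete.

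We also close the gaps left open for Streett conditions with costs. Merely winning such a game is 2EXPTIME-complete and requires doubly-exponential lookahead, already for finitary Streett conditions. Playing optimally is 3EXPTIME-complete, and triply-exponential lookahead is both sufficient and in general necessary.
\end{abstract}

\section{Introduction}

The theorem of B\"uchi and Landweber~\cite{BL69} decides whether an $\omega$-regular specification has a reactive implementation. In applications, one also cares about how promptly an implementation answers requests, and one may be willing to buffer inputs in order to answer them sooner. This paper determines the exchange rate between these two resources.

\paragraph*{Delay Games}
Buffering is modeled by letting the output player lag behind the input player. These games go back to Hosch and Landweber~\cite{HL72}. Holtmann, Kaiser, and Thomas~\cite{HKT12} proved that a constant lag suffices for $\omega$-regular conditions. For deterministic parity automata, Klein and Zimmermann~\cite{KZ16} obtained tight results: the lookahead needed is exponential and the problem is $\exptime$-complete.

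\paragraph*{Games with Costs}
Finitary parity and Streett conditions~\cite{CHH09} ask for a bound on the time between requests and responses. Conditions with costs~\cite{FZ14} count only designated transitions. The best bound a strategy guarantees is a natural measure of its quality. Without delay, optimizing it is $\pspace$-complete for parity conditions and $\exptime$-complete for Streett conditions~\cite{WZ17}.

\paragraph*{Costs and Delays}
Zimmermann~\cite{Z17} combined both extensions. He showed that \emph{winning} a delay game with a parity condition with costs is no harder than in the classical case, and he discovered that lookahead can improve the cost of a strategy. His examples need up to exponential lookahead for this improvement. His upper bounds, however, only yield a strategy of exponential cost, which may be far from the best one. It remained open how much lookahead good or optimal strategies need, and how hard they are to find. For Streett conditions with costs, he left an exponential gap even for winning, both in the lookahead and in the complexity.

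\paragraph*{Our Contribution}
We answer these questions. Table~\ref{tab} lists the resulting classification.

First, we determine the tradeoff between lookahead and quality for parity conditions with costs. To come within a factor $1+1/r$ of the optimal cost, the lookahead has to be exponential in a power of $n\binom{k+r}{k}$, and this suffices (Theorem~\ref{thm_law}). Here, $n$ is the number of states and $k\ge2$ the number of odd colors. The upper bound comes with an approximation scheme that runs in exponential time for every fixed~$r$.

Second, we show that exact optimality costs a full exponential more than winning (Theorem~\ref{thm_exact}). This holds for finitary parity conditions, and it holds for conditions with costs with just two odd colors. With one odd color, exponential lookahead and exponential time suffice.

Third, we settle the case of Streett conditions with costs. The doubly-exponential upper bounds of~\cite{Z17} for winning are tight, even for finitary Streett conditions (Theorem~\ref{thm_streett}). For optimal strategies, a doubly-exponential lower bound on the lookahead was known~\cite{Z17}. We show that the right answer is triply exponential (Theorem~\ref{thm_streettopt}).

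\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
condition with costs & winning & playing optimally\\
\midrule
parity, one odd color & $\exptime$ \cite{Z17} & $\exptime$ (Thm.~\ref{thm_upper})\\
parity, two or more odd colors & $\exptime$ \cite{Z17} & $\twoexp$ (Thm.~\ref{thm_exact})\\
Streett & $\twoexp$ (\cite{Z17}, Thm.~\ref{thm_streett}) & $\threeexp$ (Thm.~\ref{thm_streettopt})\\
\bottomrule
\end{tabular}
\medskip
\caption{Each problem is complete for the class shown. The worst-case lookahead is singly, doubly, or triply exponential accordingly.}
\label{tab}
\end{table}

\paragraph*{Related Work}
Our upper bounds adapt the reduction to delay-free games from~\cite{KZ16}. Cutting a run into slices refines the alternating color technique~\cite{KPV09}, which Tentrup, Weinert, and Zimmermann~\cite{TWZ16} used to approximate optimal bounds for Prompt-LTL within a factor of two. Approximating the minimal lookahead instead of the minimal cost is studied in~\cite{Z22}.

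In our lower bounds, one player writes a computation and the other one points out errors. This scheme is taken from~\cite{KZ16,KZ16b} and from Winter and Zimmermann's work on weak Muller conditions~\cite{WiZ22}, which is the closest relative of Theorem~\ref{thm_streett}. Nested counters go back to Stockmeyer~\cite{St74}, and storing information in the ages of open requests is an idea from~\cite{WZ17}. What is new here is how costs are used to test two addresses for equality.

\section{Definitions}

We write $\poly(\cdot)$ for a fixed polynomial in the given arguments. Logarithms have base two. Running times are stated up to a factor polynomial in the size of the alphabet.

\subsection{Automata with Costs}

All automata are deterministic and complete. A \emph{parity automaton with costs}~$\aut$ assigns a color from $\nats$ to each state and declares some transitions to be \emph{increments}. A visit to an odd color~$c$ is a \emph{request}. It is answered by the next visit to an even color larger than $c$. The cost of the request is the number of increments taken until it is answered, and it is $\infty$ if there is no answer.

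A \emph{Streett automaton with costs} has $k$ pairs $(Q_j,P_j)$ of sets of states, each with its own set of increments. A visit to $Q_j$ is a request. It is answered by the first visit to $P_j$ at the same or a later position, and its cost counts the increments of pair~$j$. A parity automaton with costs is a special case, with one pair per odd color. An automaton is \emph{finitary} if every transition is an increment (of every pair).

Let $\cost_\aut(w)$ be the limit superior of the costs of the requests in the run on $w$. It is $0$ if there are only finitely many requests. Define
\[
L(\aut)=\{w\mid\cost_\aut(w)<\infty\}\qquad\text{and}\qquad L_b(\aut)=\{w\mid\cost_\aut(w)\le b\}.
\]
Note that $w\in L_b(\aut)$ if, and only if, the run satisfies the classical parity or Streett condition and only finitely many requests see more than $b$ increments while they are open.

\begin{remark}
\label{rem_regular}
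If $\aut$ has $n$ states and $k$ pairs, then $L_b(\aut)$ is recognized by a classical parity automaton with $n(b+2)^k2^{\poly(k)}$ states and $O(k)$ colors. For each pair, it stores the cost incurred by the oldest open request. If this exceeds $b$, it forgets the open requests of that pair and emits a dominating odd color. An index appearance record checks the classical Streett condition.
\end{remark}

\subsection{Delay Games}

Let $f\colon\nats\to\nats\setminus\{0\}$ and $L\subseteq(\Sigma_I\times\Sigma_O)^\omega$. In round $i=0,1,\ldots$ of the delay game $\Gamma_f(L)$, Player~$I$ picks $f(i)$ letters from $\Sigma_I$ and then Player~$O$ picks one letter from $\Sigma_O$. She wins if the two resulting $\omega$-words, read letter by letter as pairs, form a word in $L$. By \emph{lookahead}~$d$ we mean the function $f_d$ with $f_d(0)=d+1$ and $f_d(i)=1$ for $i>0$. Any $f$ with $\sum_i(f(i)-1)\le d$ is at most as good for Player~$O$ as $f_d$.

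Let $\opt(\aut)$ be the least $b$ such that Player~$O$ wins $\Gamma_f(L_b(\aut))$ for some $f$. Let $\opt_d(\aut)$ be the least $b$ such that she wins $\Gamma_{f_d}(L_b(\aut))$. Both are $\infty$ if there is no such $b$. Since $L_b(\aut)$ is $\omega$-regular, we have $\opt(\aut)=\min_d\opt_d(\aut)$ by~\cite{HKT12}. An \emph{optimal} strategy is one that guarantees cost $\opt(\aut)$.

We use the following results.

\begin{proposition}[\cite{Z17}]
\label{prop_known}
\begin{enumerate}
\item Let $\aut$ be a parity automaton with costs with $n$ states. If Player~$O$ wins $\Gamma_f(L(\aut))$ for some $f$, then $\opt(\aut)\le2^{\poly(n)}$.
\item For every $m>1$ there is a finitary parity automaton~$\aut$ with $O(m)$ states and one odd color such that Player~$O$ wins $\Gamma_{f_d}(L(\aut))$ if, and only if, $d\ge2^m$.
\item Let $\aut$ be a Streett automaton with costs with $n$ states and $k$ pairs. If Player~$I$ wins $\Gamma_{f_d}(L(\aut))$ for $d=2^{n^42^{3k}+1}$, then he wins for every $f$. Whether Player~$O$ wins for some $f$ is decidable in doubly-exponential time.
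\end{enumerate}
\end{proposition}

\section{Approximating the Optimal Cost}

In this section, we prove the upper bounds for parity conditions. Tracking costs exactly takes exponentially many states, and solving the delay game then adds a second exponential. We avoid this in two steps. First we show that a \emph{single} large counter is cheap. Then we approximate all costs using one such counter.

A \emph{counter automaton} has a bound $g\in\nats$ and a counter, initially $0$. Each transition carries a color and either increments the counter, resets it, or leaves it unchanged. A run is accepting if the counter never exceeds $g$ and the largest color seen infinitely often is even.

\begin{lemma}
\label{lem_counter}
Let $\autb$ be a counter automaton with $s$ states, $c$ colors, and bound $g$, and let $\ell=(g+2)^{(sc)^2}+1$. If Player~$O$ wins $\Gamma_f(L(\autb))$ for some $f$, then she wins with lookahead $2\ell$. Whether she does is decidable in time $\ell^{O(c)}$.
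\end{lemma}

\begin{proof}
A \emph{front} is a partial function that maps pairs $(x,e)$ of a state and a color to $\{0,\ldots,g\}$. Fix a state $x$, a value $y\le g$, and $u\in\Sigma_I^+$. Consider all runs with input component $u$ that start in $x$ with counter value $y$ and respect the bound. The front $F(x,y,u)$ maps $(x',e)$ to the least final counter value among those runs that end in $x'$ and have largest color $e$. For a front $D$, the \emph{table} $T(D,u)$ maps each $(x,e)$ in the domain of $D$ to $F(x,D(x,e),u)$.

The counter operations are monotone, so $F(x,y,ua)$ is determined by $F(x,y,u)$ and $a$. Hence $u\mapsto T(D,u)$ is computed by a deterministic finite automaton. Call a table \emph{recurrent} for $D$ if it equals $T(D,u)$ for infinitely many $u$. There are fewer than $\ell$ tables for $D$. By pumping, $T(D,u)$ is recurrent whenever $|u|\ge\ell$.

Now consider the following game. The front $D_0$ maps the initial state, paired with an arbitrary color, to $0$ and is otherwise undefined. In round $i$, Player~$I$ picks a table $T_i$ that is recurrent for $D_i$. Then Player~$O$ picks $(x_i,e_i)$ from the domain of $D_i$, and we let $D_{i+1}=T_i(x_i,e_i)$. She loses if she cannot move, and otherwise she wins if $e_0e_1\cdots$ satisfies the parity condition. This is a parity game of size $\ell^{O(1)}$. It is determined, and it can be built and solved in time $\ell^{O(c)}$.

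Assume that Player~$O$ wins it. In the delay game, she cuts the input into blocks $u_0,u_1,\ldots$ of length $\ell$. Once she has seen $u_i$, she passes $T(D_i,u_i)$ to her strategy and obtains $(x_i,e_i)$. If $i>0$, she answers $u_{i-1}$ by an output that leads from $x_{i-1}$ with value $D_{i-1}(x_{i-1},e_{i-1})$ to $x_i$ with value $D_i(x_i,e_i)$, respects the bound, and has largest color $e_i$. Such an output exists by the definition of $D_i$. Lookahead $2\ell$ suffices to do so, and the run is accepting.

Assume that Player~$I$ wins it, and fix $f$. When his strategy prescribes $T_i$, he plays a word $u_i$ with $T(D_i,u_i)=T_i$. He picks it so long that Player~$O$ has answered $u_0\cdots u_{i-1}$ before he needs a letter beyond $u_i$. For $i>0$, her answer determines the state $x_i$ reached after $u_{i-1}$ and the largest color $e_i$ seen on $u_{i-1}$. He takes $(x_i,e_i)$ as her move and continues. If the counter ever exceeds $g$, he has won. Otherwise, monotonicity shows by induction that $D_i(x_i,e_i)$ is defined and at most the actual counter value after $u_{i-1}$. So the simulated play is legal, and the run violates the parity condition.\qed
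\end{proof}

Next, we measure the ages of requests in coarse units, called \emph{steps}. The counter ensures that steps occur often enough.

\begin{lemma}
\label{lem_slices}
Let $\aut$ be a parity automaton with costs with $n$ states and $k$ odd colors, and let $g,h\in\nats$. One can construct a counter automaton $\autb$ with at most $n\binom{k+h+1}{k}+1$ states, at most $n+1$ colors, and bound $g$ such that for every $d$:
\begin{enumerate}
\item If $\opt_d(\aut)\le h(g+1)$, then Player~$O$ wins $\Gamma_{f_d}(L(\autb))$.
\item If Player~$O$ wins $\Gamma_{f_d}(L(\autb))$, then $\opt_d(\aut)\le h(g+1)+g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The output letters of $\autb$ additionally let Player~$O$ label each increment of $\aut$ as \emph{plain}, as a \emph{step}, or as a \emph{pardon}. The automaton $\autb$ simulates $\aut$ and stores a vector $z_0\ge\cdots\ge z_h$ of odd colors or $\bot$, where $\bot$ is least. Here, $z_i$ is the largest open request issued since the last pardon that has seen at least $i$ steps. Initially, all entries are $\bot$. There are $\binom{k+h+1}{k}$ such vectors.

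A transition of $\aut$ is processed as follows. A plain increment increments the counter. A step leads to a rejecting sink if $z_h\ne\bot$. Otherwise it resets the counter and replaces $z$ by $(z_0,z_0,z_1,\ldots,z_{h-1})$. A pardon resets the counter and sets all entries to $\bot$. Afterwards, the color $c$ of the target state is processed. If $c$ is odd, then $z_0$ becomes $\max\{z_0,c\}$. If $c$ is even, then all entries below $c$ become $\bot$. The transition has color $c$, except that pardons and the sink have an odd color larger than all colors of $\aut$.

For the first claim, Player~$O$ follows her strategy for $\aut$. She labels an increment as plain if the counter is below $g$. Otherwise she labels it as a step if $z_h=\bot$, and as a pardon if $z_h\neq\bot$. Each pardon is caused by a request that was issued since the previous pardon and has now seen at least $1+h(g+1)$ increments. Hence there are only finitely many pardons, and $\autb$ accepts.

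For the second claim, consider an accepting run of $\autb$. It has finitely many pardons, and almost all requests are answered. A request issued after the last pardon sees at most $h$ steps. Before, between, and after these steps it sees at most $g$ plain increments each. So its cost is at most $h+(h+1)g$.\qed
\end{proof}

\begin{theorem}
\label{thm_upper}
Let $\aut$ be a parity automaton with costs with $n$ states and $k$ odd colors.
\begin{enumerate}
\item Let $r\ge1$ and $B=\binom{k+r}{k}$. There is a $d\le2^{\poly(n)B^4}$ with $\opt_d(\aut)\le(1+1/r)\,\opt(\aut)$. A value $b$ with $b\le\opt(\aut)\le(1+1/r)\,b$ can be computed in time $2^{\poly(n)B^4}$.
\item Doubly-exponential lookahead suffices to play optimally, and $\opt(\aut)$ can be computed in doubly-exponential time.
\item If $k=1$, then exponential lookahead and exponential time suffice.
\end{enumerate}
\end{theorem}

\begin{proof}
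By Proposition~\ref{prop_known}, it suffices to consider bounds $b\le2^{\poly(n)}$. If none of them can be guaranteed, then $\opt(\aut)=\infty$.

1. Given $b$, let $g=\lfloor b/(2r)\rfloor$ and $h=\lceil b/(g+1)\rceil$. Then $h\le2r$ and
\[
b\le h(g+1)\le h(g+1)+g\le b+2g\le(1+1/r)\,b.
\]
Comparing the factors in $\binom{k+x}{k}=\prod_{i=1}^k(i+x)/i$ yields $\binom{k+2r}{k}\le B^2$. So the automaton $\autb$ of Lemma~\ref{lem_slices} has at most $n(k+1)B^2+1$ states. By Lemma~\ref{lem_counter}, its game can be solved in time $2^{\poly(n)B^4}$, and lookahead $d\le2^{\poly(n)B^4}$ suffices in it. If $\opt(\aut)\le b$, then Player~$O$ wins this game. If she wins it, then $\opt_d(\aut)\le(1+1/r)\,b$. The least $b$ for which she wins therefore has the desired properties.

2. Take $g=0$ and $h=b$ instead. Then Lemma~\ref{lem_slices} is exact, and $\autb$ has at most $n(b+2)^k+1\le2^{\poly(n)}$ states.

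3. Use a counter automaton with bound $b$ that stores a state of $\aut$ and whether a request is open. Transitions taken while no request is open reset the counter. Increments taken while a request is open increment it, unless Player~$O$ labels them as pardons. As before, a pardon forgets the open requests, resets the counter, and has a dominating odd color. Player~$O$ wins this game exactly if she can guarantee cost $b$, and the automaton has $2n$ states. Now apply Lemma~\ref{lem_counter}.\qed
\end{proof}

\section{Tableaux and Address Tests}

All our lower bounds use one construction. Player~$I$ writes a table row by row, and Player~$O$ may object that two vertically adjacent cells do not fit together. A small automaton cannot check that the two cells are in the same column. This check is left to the costs.

\subsection{Tableau Games}

A \emph{tableau specification} consists of a width $W\ge2$, an alphabet $\Delta$, a relation $H\subseteq\Delta^2$, and a finite automaton $\auts$. It describes a delay game in which Player~$I$ picks cell contents $\gamma_0\gamma_1\cdots\in\Delta^\omega$ and Player~$O$ picks one bit per cell. The cells are grouped into rows of length $W$, and the \emph{address} of cell $i$ is $i\bmod W$. The automaton $\auts$ reads each content together with Player~$O$'s bit and a flag telling whether the cell ends a row. It may \emph{reject}, but only at the end of a row. A \emph{violation} is a pair of cells $i$ and $i+W$ with $(\gamma_i,\gamma_{i+W})\notin H$.

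The specification is \emph{positive} if, for some constant lookahead, Player~$O$ can ensure that every rejected prefix contains a violation. It is \emph{$d$-negative} if Player~$I$ can ensure, against lookahead $d$, that there is no violation at all and that $\auts$ rejects.

\begin{lemma}
\label{lem_tableaux}
\begin{enumerate}
\item There are fixed $\Delta$, $H$, and $\auts$ such that, for every width $W$, the specification is positive and is $d$-negative for all $d<2^W$.
\item Fix an alternating Turing machine $M$ all of whose computations halt. From an input $w$ one can compute $\Delta$, $H$, and $\auts$ in polynomial time with the following property. Let $W>|w|$ bound the space used by $M$ on $w$. If $M$ accepts $w$, then the specification is positive. Otherwise it is $d$-negative for all $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A cell holds three bits $(x,y,z)$. The $x$-bits and the $y$-bits of a row are read as numbers, least significant bit first. The relation $H$ says that the $y$-bit of the upper cell equals the $x$-bit of the lower one. The automaton $\auts$ checks that $x=0$ in the first row and that $y=x+1\bmod2^W$ in every row. If a check fails, it never rejects. It also stores Player~$O$'s first bit. At the end of the first row whose $x$-bits are all $1$, it rejects if the $z$-bit of the last cell differs from the stored bit. It never rejects elsewhere.

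Without a violation, a rejection can only occur at cell $W2^W-1$. With enough lookahead, Player~$O$ copies the $z$-bit of this cell. If $d<2^W$, then Player~$I$ counts correctly and sees her bit before he picks that $z$-bit.

2. We may assume that every non-halting configuration has two successors, numbered $0$ and $1$, and that halting configurations are their own successors. A row holds a configuration. Each cell holds three adjacent symbols of it and a mode from $\{\text{wait},0,1\}$. The relation $H$ says that the middle symbol of the lower cell is that of the upper cell if the upper mode is ``wait'', and that it belongs to the indicated successor configuration otherwise.

Call a row \emph{fresh} if it is the first one or follows a row whose mode is not ``wait''. The automaton $\auts$ stores Player~$O$'s bit at the first cell of each fresh row. It checks that the first row holds the initial configuration, that the triples overlap correctly, and that the mode is constant in each row. It also checks that the mode of an existential configuration is ``wait'' or the stored bit. If a check fails, it never rejects. Otherwise it rejects at the end of a row that holds a rejecting halting configuration.

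If $M$ accepts, then Player~$O$ computes from the previous row which configuration a fresh row ought to hold. If it is existential, she picks a successor from which $M$ accepts. Then no prefix without a violation is rejected. If $M$ rejects, then Player~$I$ writes correct rows. At an existential configuration he waits until he has seen Player~$O$'s bit, and then he follows it. At a universal one he picks a successor from which $M$ rejects. So he reaches a rejecting halting configuration, which he repeats forever.\qed
\end{proof}

\subsection{Clocks}

We force Player~$I$ to annotate the table with addresses and further information. Fix $T\ge2$, and let $\varphi$ assign a constant number of bits, called \emph{flags}, to each $i<T$. Take a circuit of fan-in two that computes $\varphi(i)$ and $i+1\bmod T$ from $i$. \emph{Tick}~$i$ is the bit string that lists $i$ in binary, then the values of all gates in topological order, and finally $\varphi(i)$. All ticks have the same length $L$, which is linear in the size of the circuit. The \emph{clock word} repeats the ticks $0,\ldots,T-1$ forever.

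The first $\lceil\log T\rceil$ bits of the clock word are $0$. Every other bit is a function of at most two of the $2L$ preceding bits, where the function and the offsets depend only on the position modulo $L$. Call a bit of an arbitrary word \emph{wrong} if it breaks this rule. A word is a prefix of the clock word if, and only if, it has no wrong bit. If Player~$O$ announces a wrong bit $2L$ positions in advance, or at the beginning of the word if that is later, then an automaton of size $\poly(L)$ can verify her announcement as soon as it reads that bit.

\subsection{From Tableaux to Automata}

Fix a specification, and a clock whose $T$ ticks make up one row. Each cell consists of the same number of ticks, and flags mark the ends of cells and rows. We build an automaton $\aut$ with input alphabet $\{\#\}\cup(\{0,1\}\times\Delta)$. It has an accepting sink without requests, and a rejecting sink that issues requests which are never answered. Outside the sinks, the letter $\#$ restarts $\aut$. The maximal factors without $\#$ are called \emph{phases}. In each phase, $\aut$ works as follows.

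\begin{itemize}
\item The first components of the input are supposed to spell the clock word. Player~$O$ may announce a wrong bit. If she is right, then $\aut$ moves to the accepting sink, which takes precedence over all other rules. Otherwise the announcement has no effect.
\item The last letter of a cell carries its content and Player~$O$'s bit. They are passed to $\auts$. If $\auts$ rejects, then $\aut$ moves to the rejecting sink.
\item Once per phase, Player~$O$ may \emph{object} at the first letter of a row. This switches $\auts$ off for the rest of the phase. She then has to mark exactly one cell in this row and one in the next, each at its first letter, and the pair of their contents must not be in $H$. If she fails to do so, $\aut$ moves to the rejecting sink at the end of the second row. Otherwise it \emph{idles} until the next~$\#$.
\end{itemize}

Apart from the rejecting sink, requests and responses occur only during objections. They are produced by a \emph{test}, which consists of the clock, a finite controller that reads flags and marks, and a choice of the increments. A test has \emph{threshold}~$b$ if the following holds whenever both rows follow the clock and the marked cells have addresses $p$ and $p'$.

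\begin{description}
\item[(T1)] If $p=p'$, then all requests are answered by the end of the second row, with cost at most $b$.
\item[(T2)] If $p\ne p'$, then some request has cost greater than $b$, or some request stays open and is charged for every transition taken while idling.
\end{description}

The test is \emph{strict} if the second alternative of (T2) always applies. Its \emph{size} is $L$ plus the size of the controller. The size of $\aut$, including its alphabet, is polynomial in the sizes of the test, $\Delta$, and $\auts$. All tests below can be constructed in time polynomial in their size.

\begin{lemma}
\label{lem_transfer}
Let $\aut$ be built from a specification and a test with threshold $b$.
\begin{enumerate}
\item If the specification is positive, then $\opt(\aut)\le b$.
\item If it is $d$-negative, then $\opt_d(\aut)>b$. If, in addition, the test is strict, then Player~$I$ wins $\Gamma_{f_d}(L(\aut))$.
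\end{enumerate}
\end{lemma}

\begin{proof}
1. We give Player~$O$ a constant lookahead that covers two rows and the cells needed by her tableau strategy. She restarts this strategy in each phase, padding its input arbitrarily if the phase ends or leaves the clock word. She announces the first wrong bit of the phase. She objects at the first row that, together with the next one, lies in the correct part of the phase and contains a violation, and she marks this violation.

Her objections never lead to the rejecting sink, and by (T1) their requests have cost at most $b$. Suppose $\auts$ leads to the rejecting sink. Then the phase has no wrong bit up to this point. By the choice of her strategy, it contains a violation in two complete rows. So she has objected earlier and $\auts$ is switched off, a contradiction.

2. In each phase, Player~$I$ follows the clock and restarts his tableau strategy. This is possible because $d$ letters contain the ends of at most $d$ cells. If Player~$O$ does not object in time, then $\auts$ rejects. If she objects, then she either reaches the rejecting sink or marks two different addresses, since there is no violation. In the latter case, if this is the $i$-th phase, he waits until he has seen the end of the objection, plays $i$ further letters, and then plays $\#$.

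So the run either ends in the rejecting sink or has infinitely many phases. In the second case, (T2) yields a request in the $i$-th phase whose cost is greater than $b$ or at least $i$. If the test is strict, then these costs are unbounded.\qed
\end{proof}

We combine Lemmas~\ref{lem_tableaux} and~\ref{lem_transfer} in two ways. A test of width $W$ and threshold $b$ yields an automaton with $\opt(\aut)\le b<\opt_d(\aut)$ for all $d<2^W$. And tests of width $2^m$ and size $\poly(m)$ make it $\twoexp$-hard to decide $\opt(\aut)\le b$, since $\twoexp$ equals alternating exponential space~\cite{CKS81}. It remains to design tests.

\section{The Tradeoff for Parity Conditions}

A deadline compares numbers in one direction only, because answering early is never punished. To test for equality, we therefore map the addresses to an antichain of vectors of deadlines. In this section, all states have color $0$ unless stated otherwise, and the rejecting sink has color $1$.

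\begin{lemma}
\label{lem_lattice}
Let $\mu,\sigma\ge1$, and let $(k,b)$ be either $(2\mu,2\sigma\mu)$ or $(2\sigma\mu,2\mu)$. There is a test of width $(\sigma+1)^\mu$, threshold $b$, and size $\poly(k,\log b)$ that uses a parity condition with costs with $k$ odd colors.
\end{lemma}

\begin{proof}
In the first case, encode a digit $x\in\{0,\ldots,\sigma\}$ by the word
\[
\inc^{x}\,\nxt\,\inc^{2(\sigma-x)}\,\nxt\,\inc^{x}.
\]
In the second case, exchange the letters $\inc$ and $\nxt$. Write an address $p$ with $\mu$ digits in base $\sigma+1$, and let $u_p$ be the concatenation of their encodings. It has $b$ letters $\inc$ and $k$ letters $\nxt$. Let $v_j(p)$ be the number of letters $\inc$ before the $j$-th letter $\nxt$ in $u_p$.

In the encoding of any digit, exactly $2\sigma$ pairs consist of a letter $\inc$ and a later letter $\nxt$. Hence $\sum_jv_j(p)$ does not depend on $p$. The vector $v(p)$ determines $u_p$ and thus $p$. Therefore $v(p')\le v(p)$ holds componentwise only if $p'=p$.

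The cell with address $p$ has $b+k$ ticks, whose flags spell $u_p$. These flags are computed by a circuit of size $\poly(k,\log b)$. In a marked cell, the last transition of each $\inc$-tick is an increment. There are no other increments. The $j$-th $\nxt$-tick ends in a state of color $2j-1$ in the first marked cell, and in a state of color $2j$ in the second one.

The request $2j-1$ is first answered by the color $2j$, at cost $b-v_j(p)+v_j(p')$. All these costs are at most $b$ if, and only if, $p=p'$.\qed
\end{proof}

Let $\Lambda(n,k,r)$ be the least $d$ such that $\opt_d(\aut)\le(1+1/r)\,\opt(\aut)$ holds for all parity automata with costs with at most $n$ states and at most $k$ odd colors. We can now state the tradeoff.

\begin{theorem}
\label{thm_law}
There is a constant $c$ such that, for all $k\ge2$, $r\ge3$, and $n\ge(k\log r)^c$,
\[
\log\log\Lambda(n,k,r)=\Theta\left(\log n+\log\binom{k+r}{k}\right).
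\]
The constants hidden in $\Theta$ are absolute.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm_upper}. Proposition~\ref{prop_known} gives $\Lambda(n,k,r)\ge2^{\Omega(n)}$. It remains to prove $\Lambda(n,k,r)\ge2^{B^{1/24}}$ for $B=\binom{k+r}{k}$.

Let $\kappa=\min\{k,r-1\}$ and $K=\max\{k,r-1\}$. Put $\mu=\lfloor\kappa/2\rfloor$ and $\sigma=\lfloor K/(2\mu)\rfloor$. One of the two tests of Lemma~\ref{lem_lattice} has at most $k$ odd colors and a threshold $b\le r-1$. Its width is $W=(\sigma+1)^\mu$. It yields an automaton with $\poly(k,\log r)$ states such that, for all $d<2^W$,
\[
\opt_d(\aut)\ge b+1>(1+1/r)\,b\ge(1+1/r)\,\opt(\aut).
\]
Thus $\Lambda(n,k,r)\ge2^W$. Finally, let $y=\max\{2,K/\kappa\}$. Then $y\le\sigma+1$ and $\kappa\le3\mu$, and so
\[
B\le\binom{k+2(r-1)}{k}\le\binom{\kappa+K}{\kappa}^2\le(2ey)^{2\kappa}\le y^{8\kappa}\le W^{24}.
\]
\qed
\end{proof}

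The test of Lemma~\ref{lem_lattice} stops charging requests between the two marked cells. A finitary automaton cannot do this. There, a later address naturally gets later deadlines, which favors cheating. We compensate for this by giving it one earlier deadline as well.

\begin{lemma}
\label{lem_finitary}
For every $m\ge1$ there is a test of width $2^m$ and size $\poly(m)$ that uses a finitary parity condition. Its threshold is the length of a row.
\end{lemma}

\begin{proof}
Number the address bits $1,\ldots,m$, starting with the least significant one. Each cell has an initial tick, followed by an \emph{early} and then a \emph{late} tick for each of $j=1,\ldots,m$. The two ticks for $j$ carry a flag telling whether the $j$ lowest address bits are all $1$.

In each of the two rows, the controller produces events $0,\ldots,m$ in this order, each at the end of a tick. Event $0$ occurs at the initial tick of the marked cell. Event $j>0$ occurs in the first cell, at or after that of event $j-1$, whose $j$ lowest address bits are all $1$. It occurs at the early tick for $j$ if this is the cell of event $j-1$, and at the late tick otherwise. Event $j$ is a visit to color $2j+1$ in the first row and to color $2j+2$ in the second row.

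Suppose address $p$ is marked, and let $t_j(p)$ be the position of event $j$ within its row. The cell of event $j$ is obtained from $p$ by setting the $j$ lowest bits to $1$. So event $j$ is early if, and only if, bit $j$ of $p$ is $1$.

Let $b$ be the length of a row. The request $2j+1$ has cost $b+t_j(p')-t_j(p)$. If $p=p'$, then all costs equal $b$. If $p'>p$, then $t_0(p')>t_0(p)$. If $p'<p$, let $j$ be the highest bit in which they differ. It is $1$ in $p$ and $0$ in $p'$. Then both events $j$ occur at the same address, the first one early and the second one late. Hence $t_j(p')>t_j(p)$.\qed
\end{proof}

\begin{theorem}
\label{thm_exact}
The following problem is $\twoexp$-complete: given a parity automaton with costs $\aut$ and $b$ in binary, is $\opt(\aut)\le b$? Moreover, for every $m$ there is an automaton of size $\poly(m)$ with finite optimal cost for which optimal strategies need lookahead at least $2^{2^m}$. Both lower bounds hold under each of the following restrictions:
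\begin{enumerate}
\item The automaton is finitary.
\item The automaton has only two odd colors.
\item The bound $b$, respectively the optimal cost, is polynomial in the size of the automaton.
\end{enumerate}
\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{thm_upper}. For the lower bounds, we need tests of width $2^m$ and size $\poly(m)$. The first restriction is met by Lemma~\ref{lem_finitary}. The second is met by the first case of Lemma~\ref{lem_lattice} with $\mu=1$ and $\sigma=2^m-1$. The third is met by the same lemma with $\mu=m$ and $\sigma=1$.\qed
\end{proof}

Since $\exptime\neq\twoexp$, the third item shows that no algorithm approximates $\opt(\aut)$ within a factor $1+1/r$ in time $2^{\poly(n,r)}$.

\section{Streett Conditions}

With Streett pairs, a response can be made to answer one request and no other. A false objection then leaves a request open, which Player~$I$ can make as expensive as he likes. So the lower bounds apply to winning itself.

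\begin{theorem}
\label{thm_streett}
The following problem is $\twoexp$-complete: given a Streett automaton with costs $\aut$, does Player~$O$ win $\Gamma_f(L(\aut))$ for some $f$? Moreover, for every $m$ there is an automaton of size $\poly(m)$ for which she wins with some constant lookahead, but not with any lookahead below $2^{2^m}$. Both lower bounds hold for finitary Streett automata.
\end{theorem}

\begin{proof}
Membership is Proposition~\ref{prop_known}. We give a strict finitary test of width $2^m$. Each cell has $m$ ticks, whose flags spell its address. There is a Streett pair $(j,x)$ for every $j\in\{1,\ldots,m\}$ and $x\in\{0,1\}$. Reading $x$ as the $j$-th bit of the first marked cell issues a request of this pair. Reading it as the $j$-th bit of the second marked cell is a response. If the addresses agree, all requests are answered within the length of two rows. Otherwise some request stays open throughout the idle period.

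Now apply Lemmas~\ref{lem_tableaux} and~\ref{lem_transfer}. If the simulated machine rejects, then Player~$I$ wins against every constant lookahead. By Proposition~\ref{prop_known}, he then wins for every $f$.\qed
\end{proof}

This test can in turn be used to make Player~$I$ count to $2^{2^m}$. Two further pairs then compare addresses of that magnitude, which gains another exponential. As optimal costs can now be doubly exponential, we specify the threshold by its logarithm.

\begin{theorem}
\label{thm_streettopt}
The following problem is $\threeexp$-complete: given a Streett automaton with costs $\aut$ and $c$ in binary, is $\opt(\aut)<2^c$? Triply-exponential lookahead suffices to play optimally. For every $m$ there is an automaton of size $\poly(m)$ with finite optimal cost for which optimal strategies need lookahead at least $2^{2^{2^m}}$.
\end{theorem}

\begin{proof}
We begin with the upper bounds. Let $b$ be at most doubly exponential. By Remark~\ref{rem_regular} and Lemma~\ref{lem_counter} with $g=0$, the game with condition $L_b(\aut)$ can be solved in triply-exponential time, and triply-exponential lookahead suffices in it. This proves membership.

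For the bound on the lookahead, it remains to show that a finite $\opt(\aut)$ is at most doubly exponential. In~\cite{Z17}, the delay game is reduced to a delay-free Streett game with costs that has the same $k$ pairs and doubly-exponentially many vertices, say $V$. By the replacement lemma of that paper, a strategy of cost $b'$ there yields a strategy of cost at most $(b'+2)D$ in the delay game, for a doubly-exponential block length $D$. If Player~$O$ wins the delay-free game, then she does so with $N=2^{\poly(k)}$ memory states~\cite{FZ14}. Such a strategy has cost at most $VN$. Otherwise, in some play, infinitely many requests stay open along a cycle of vertices and memory states that contains an increment of their pair. Repeating these cycles more and more often would defeat the strategy.

For the lower bounds, let $W=2^{2^m}$. Given a specification of width $W$, we construct an automaton of size polynomial in $m$, $\Delta$, and $\auts$ that satisfies the conclusions of Lemma~\ref{lem_transfer} with $b=W-1$. Both lower bounds then follow from Lemma~\ref{lem_tableaux}, with $c=2^m$, because $\threeexp$ equals alternating doubly-exponential space~\cite{CKS81}.

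Use the clock from the proof of Theorem~\ref{thm_streett}, and call its rows and cells \emph{short}. Each short row now serves as one cell of the specification. Its last letter carries the content and Player~$O$'s bit. In addition, each short cell carries two bits $(x,y)$, as in the first part of Lemma~\ref{lem_tableaux}. The automaton checks that $x=0$ in the first short row of a phase and that $y=x+1\bmod W$ in every short row. If this fails, or if a wrong clock bit is announced correctly, it moves to the accepting sink. A short row whose $x$-bits are all $1$ ends a row of the specification. In each phase, Player~$O$ may raise one objection, of either of two kinds. Both switch $\auts$ off, and both end in idling or in the rejecting sink as before.

\begin{itemize}
\item A \emph{short} objection claims that a $y$-bit differs from the $x$-bit at the same address in the next short row. It uses the test from Theorem~\ref{thm_streett}, except that the increments of its pairs are the transitions taken while idling. So a true claim has cost $0$.
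\item A \emph{long} objection claims a violation of $H$. It uses two further pairs. Both are requested at its first letter and answered at the end of the second row. The first pair has one increment for each cell before the mark in the first row and for each cell after the mark in the second row. The second pair has one for each cell after the mark in the first row and for each cell before the mark in the second row.
\end{itemize}

If the short rows count correctly, then rows have $W$ cells, and the two costs of a long objection are $p+(W-1-p')$ and $(W-1-p)+p'$. Both are at most $W-1$ if, and only if, $p=p'$.

Let the specification be positive. Player~$O$ plays as in Lemma~\ref{lem_transfer}. She raises a long objection only if the clock and the counting are correct up to the end of its second row. If she has not objected yet, she also raises a short objection whenever two consecutive complete short rows follow the clock, pass the automaton's checks, and do not match. All her requests then have cost at most $W-1$. Suppose $\auts$ leads to the rejecting sink. Up to this point, the clock is correct, the checks are passed, and there is no mismatch, as she has not objected. So the counting is correct. Then the rejected prefix contains a violation, to which she would have objected, a contradiction.

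Let the specification be $d$-negative. Player~$I$ counts correctly and otherwise plays as in Lemma~\ref{lem_transfer}. Every objection that avoids the rejecting sink marks two different addresses. A long one then has a request of cost at least $W$. A short one leaves a request open, which has cost at least $i$ in the $i$-th phase. Hence $\opt_d(\aut)>W-1$.\qed
\end{proof}

\section{Conclusion}

We have determined how much lookahead and how much time it takes to play well in delay games with parity and Streett conditions with costs. For parity conditions, every fixed accuracy is as cheap as winning, up to a polynomial in the exponent. As the accuracy grows, the price is governed by $\binom{k+r}{k}$, and it reaches a second exponential at the optimum. For Streett conditions, winning already takes two exponentials and optimality takes three.

Some special cases are not settled by our results. The lower bounds in Theorems~\ref{thm_law} and~\ref{thm_streettopt} use transitions that are not increments. For finitary parity conditions, the dependence on $r$ may therefore be milder, and we leave open whether exponential lookahead suffices to play optimally when the number of colors is fixed. For finitary Streett conditions, the lookahead of optimal strategies lies between doubly and triply exponential. Finally, Theorem~\ref{thm_streett} relies on costs and makes no claim about classical Streett conditions.

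\end{document}
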